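\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cG}{\mathcal{G}}

\title{Conflict-Free Coloring of Graphs by Rooted Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{conflict-free $k$-coloring}, some vertices of a graph receive colors from $\{1,\ldots,k\}$, and every closed neighborhood must contain some color exactly once.
Abel et al.\ proved that such a coloring exists, and can be found in polynomial time, if the graph has neither $K_{k+2}$ nor $K_{k+3}$ minus the edges of a triangle as a minor.
This implies the conflict-free variant of the Hadwiger Conjecture, and that three colors suffice for planar graphs.

We give a short proof that rests on one local reduction: keep the last color off the neighbors of a root, and contract one closed neighborhood into the root.
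This replaces the construction and structural analysis of a whole color class in the earlier proofs.
We also show that $K_{k+2}$ cannot be dropped from the hypothesis for any $k$, which answers a question of Abel et al.
\end{abstract}

\section{Introduction}

How many colors does a graph need if it excludes a given minor?
For proper colorings, this question leads to the Four Color Theorem and to the conjecture of Hadwiger~\cite{hadwiger} that $k$ colors suffice in the absence of a $K_{k+1}$ minor.
A recent preprint~\cite{openai} presents counterexamples to that conjecture.

Frequency assignment suggests a weaker requirement: a receiver only needs one frequency that reaches it from a single transmitter.
In a graph, this means coloring some of the vertices so that each closed neighborhood contains some color exactly once.
Such a coloring is \emph{conflict-free}, and the least possible number of colors is denoted by $\chi_{CF}(G)$.
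For these colorings, Abel, Alvarez, Demaine, Fekete, Gour, Hesterberg, Keldenich, and Scheffer~\cite{abel} proved the analogue of Hadwiger's statement.
They derived it from a sharper criterion with two excluded minors~\cite[Theorem~3.5]{abel}, which is the subject of this note.

\subsection{Our Contribution}

\begin{enumerate}
\item We give a short, self-contained proof of the full criterion, including its algorithmic part (Theorem~\ref{thm:main}).
We strengthen the induction hypothesis by forbidding one color on the neighbors of a root.
It then suffices to color one vertex at a time, and the only set whose connectivity matters is a single closed neighborhood together with the root.

\item For every $k\geq 1$, we construct a graph that avoids the second excluded minor and has no conflict-free $k$-coloring (Theorem~\ref{thm:tight}).
The existence of such graphs for $k\geq2$ is left open in the conclusion of~\cite{abel}.
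This part is independent of the first.
\end{enumerate}

\subsection{Related Work}

Conflict-free coloring goes back to Even, Lotker, Ron, and Smorodinsky~\cite{even}; Pach and Tardos~\cite{pach} study it for neighborhoods in graphs.
For planar graphs, Hlin\v{e}n\'y and M\'alik~\cite{hlineny} show that four colors suffice for open neighborhoods.
Sedlar and \v{S}krekovski~\cite{ss-four} show that four colors can be necessary for closed neighborhoods if every vertex must be colored.

We know of two earlier proofs of the criterion.
Both first build an entire color class $D$, whose vertices have pairwise distance at least three, and then analyze it.
Abel et al.~\cite{abel} show that no set of vertices outside $N[D]$ separates the graph, and deduce that minors of $G-N[D]$ can be extended by a universal vertex.
The simpler proof, and the closest to ours, is due to Jim\'enez, Lintzmayer, and Sambinelli~\cite[Section~2]{jls}; it is also used by Sedlar and \v{S}krekovski~\cite{ss-um}.
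It consists of a structural lemma, which constructs $D$ and shows among other things that $N[D]$ is connected and dominating, a lemma that extends colorings from $G-N[D]$ to $G$, and an induction on $k$.

That proof is already short, and we claim a simpler argument, not a new way of coloring.
When our induction is unrolled, it makes the choices of the algorithm in~\cite{abel}, and the root stands for the set $N[D]$ of~\cite{jls}.
The saving is that the existence proof neither defines this set nor establishes its properties.
One contraction step takes the place of the two lemmas.

The devices we use have precedents.
Contracting into a fixed vertex until its neighborhood can be handled by induction is the method of Mader~\cite{mader} for finding clique minors in dense graphs; see also Illingworth and Wood~\cite{iw}.
Duchet and Meyniel~\cite{dm} enlarge a connected set through a vertex at distance two.
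Fabrici and G\"oring~\cite{fg} keep the largest color off the outer face in an induction for unique-maximum colorings of plane graphs.

\section{Preliminaries}

All graphs are finite and simple.
We write $N(v)$ for the set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N[D]=\bigcup_{v\in D}N[v]$.
A vertex $v$ \emph{sees} the vertices of $N[v]$ and their colors.
A \emph{conflict-free $k$-coloring} gives colors from $\{1,\ldots,k\}$ to some of the vertices so that every vertex sees some color exactly once.

Let $K_n^{-3}$ be $K_n$ without the three edges of a triangle; in particular, $K_4^{-3}=K_{1,3}$.
Let $\cG_k$ be the class of graphs that have neither $K_{k+2}$ nor $K_{k+3}^{-3}$ as a minor.
This class is closed under taking minors.

\section{Conflict-Free Coloring of General Graphs}

In Section~\ref{sec:criterion} we prove the criterion, and in Section~\ref{sec:tight} we show that it needs both minors.

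\subsection{The Criterion for $k$-Colorability}\label{sec:criterion}

The algorithmic part of the criterion refers to a procedure from~\cite{abel}, called \emph{iterated elimination of distance-3 sets}, which works in rounds.
A round first sets aside all components that are paths.
In every other component, it starts a set $D$ with an arbitrary vertex and, as long as possible, adds a vertex at distance exactly three from $D$.
It then gives $D$ the color of the round and deletes $N[D]$.
At the end, the paths are colored with one further color.

\begin{theorem}[Abel et al.~\cite{abel}]\label{thm:main}
For $k\geq1$, every graph $G\in\cG_k$ has a conflict-free $k$-coloring.
Iterated elimination of distance-3 sets finds one in polynomial time.
\end{theorem}

\begin{proof}[Proof of existence]
We use induction on $k$, and may assume that $G$ is connected.
For $k=1$, there is no $K_3$ or $K_{1,3}$ minor, so $G$ is a path $v_1\cdots v_n$.
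Choose a residue class modulo $3$ that contains neither $0$ nor $n+1$, and color the vertices whose indices lie in it.
Every vertex sees exactly one of them.

For $k\geq2$, we prove the following by induction on the number of vertices.
\begin{quote}
$(*)$\quad\emph{If $G\in\cG_k$ is connected and $r\in V(G)$, then $G-r$ has a conflict-free $k$-coloring in which no neighbor of $r$ has color $k$.}
\end{quote}
This suffices, because we can add $r$ to the given graph as a new leaf.
A leaf creates neither excluded minor, as both have minimum degree at least two.

If $r$ is adjacent to all other vertices, then $G-r\in\cG_{k-1}$, since $r$ would extend a $K_{k+1}$ or $K_{k+2}^{-3}$ minor of $G-r$ to a $K_{k+2}$ or $K_{k+3}^{-3}$ minor of $G$.
So the colors $1,\ldots,k-1$ suffice.

Otherwise, some vertex $v$ is at distance two from $r$.
Contract the connected set $N[v]\cup\{r\}$ to a single vertex, and apply $(*)$ with this vertex as the root.
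We obtain a conflict-free $k$-coloring of $G-r-N[v]$ in which no vertex of color $k$ has a neighbor in $N[v]\cup\{r\}$.
Give $v$ color $k$ and leave $N(v)$ uncolored.
The vertices of $N[v]$ now see color $k$ exactly once.
The other vertices, including $r$, do not see $v$, so nothing changes for them.
\end{proof}

\begin{proof}[Proof of the algorithmic part]
Every run of the procedure is one way of making the choices above, with the rounds using the colors $k,k-1,\ldots$ and the paths using color $1$.
Indeed, a path component can be colored at once, as for $k=1$.
In any other component, attach the leaf $r$ to a neighbor of the first vertex of $D$, which makes that first vertex a valid choice for $v$.
From then on, the root is the contraction of $N[D]\cup\{r\}$, so distance two from the root means distance three from $D$.
Thus the round ends exactly when the proof passes from $k$ to $k-1$.
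The running time is polynomial, since each vertex is chosen at most once and each choice takes one breadth-first search.
\end{proof}

Both excluded graphs contain $K_{k+1}$, so the conflict-free variant of the Hadwiger Conjecture follows.

\begin{corollary}
For $k\geq1$, every graph $G$ without a $K_{k+1}$ minor satisfies $\chi_{CF}(G)\leq k$.
\end{corollary}

Every step of the proof also preserves two further properties: the colored vertices are pairwise nonadjacent, and the largest color seen by a vertex is seen only once.
Hence the proof gives the refined forms of the theorem used in~\cite{jls} and~\cite{ss-um} as well.

\subsection{Necessity of Both Minors}\label{sec:tight}

Abel et al.~\cite{abel} observe that excluding only $K_{k+2}$ does not guarantee a conflict-free $k$-coloring.
We show the same for $Q_k:=K_{k+3}^{-3}$.
The recursion and the forcing argument come from~\cite[Section~3.1]{abel}; the new points are the two initial graphs and the absence of the minor.

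To \emph{attach} a graph $J$ to a vertex or an edge, add a new copy of $J$ and join all its vertices to that vertex, or to both ends of that edge.
Let $H_1$ be the cycle $C_4$.
For $k\geq2$, build $H_k$ from a \emph{core} $K_{k+1}$ as follows.
\begin{itemize}
\item Attach two copies of $H_{k-1}$ to every core vertex.
\item Attach to every core edge a single vertex if $k=2$, and two copies of $H_{k-2}$ if $k\geq3$.
\end{itemize}

\begin{theorem}\label{thm:tight}
For every $k\geq1$, the graph $H_k$ has no $K_{k+3}^{-3}$ minor, and $\chi_{CF}(H_k)>k$.
\end{theorem}

\begin{proof}
We use induction on $k$.
The cycle $C_4$ has no $K_{1,3}$ minor.
In a conflict-free $1$-coloring of $C_4$, the closed neighborhoods of the colored vertices would partition four vertices into triples, which is impossible.
So let $k\geq2$.

Suppose that $H_k$ has a conflict-free $k$-coloring.
If a core vertex $u$ were uncolored, each copy of $H_{k-1}$ attached to $u$ would be conflict-free on its own and would contain all $k$ colors.
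Then $u$ would see every color at least twice.
Hence all $k+1$ core vertices are colored, and two of them, $u$ and $v$, have the same color, say $k$.
Every vertex attached to $uv$ sees color $k$ at least twice, so the colors $1,\ldots,k-1$ form a conflict-free coloring of each graph attached to $uv$.
For $k\geq3$, both copies of $H_{k-2}$ therefore contain all these colors.
For $k=2$, the vertex attached to $uv$ has color $1$; moreover, either the third core vertex $w$ has color $1$, or it has color $2$ and the vertex attached to $uw$ has color $1$.
In all cases $u$ sees every color at least twice, a contradiction.

It remains to exclude a $Q_k$ minor.
The graph $Q_2$ is $2$-connected, so it suffices to consider the blocks of $H_2$.
One block is the core together with the three vertices attached to its edges.
It is outerplanar, whereas $Q_2$ contains $K_{2,3}$.
The other blocks are wheels on five vertices with one vertex of degree four, whereas $Q_2$ has five vertices, two of which have degree four.

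For $k\geq3$, the graph $Q_k$ is $3$-connected.
When graphs are glued along a vertex or an edge, every $3$-connected minor of the result is a minor of one of the pieces.
The core is too small to have a $Q_k$ minor, and every other piece of $H_k$ is $H_{k-1}$ plus one vertex or $H_{k-2}$ plus two vertices.
For $j\geq2$, deleting any vertex of $Q_j$ leaves a graph that contains $Q_{j-1}$.
A $Q_k$ minor in a piece would therefore give a $Q_{k-1}$ minor in $H_{k-1}$ or a $Q_{k-2}$ minor in $H_{k-2}$, contrary to the induction hypothesis.
\end{proof}

\section{Conflict-Free Coloring of Planar Graphs}

The two theorems also recover the tight bounds of~\cite{abel} for planar and outerplanar graphs.

\begin{corollary}
Planar graphs have conflict-free $3$-colorings, and outerplanar graphs have conflict-free $2$-colorings.
These can be found in polynomial time, and neither bound can be lowered.
\end{corollary}

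\begin{proof}
A planar graph has no $K_5$ or $K_{3,3}$ minor, and $K_{3,3}\subseteq K_6^{-3}$, so it lies in $\cG_3$.
An outerplanar graph has no $K_4$ or $K_{2,3}$ minor, and $K_{2,3}\subseteq K_5^{-3}$, so it lies in $\cG_2$.
Thus Theorem~\ref{thm:main} applies.
The lower bounds follow from Theorem~\ref{thm:tight}, because $H_1$ is outerplanar and all blocks of $H_2$ are planar.
\end{proof}

\section{Conclusion}

Once a color is forbidden next to a root, any vertex at distance two from the root gives a reduction.
The only irreducible case is a universal root, which explains why the excluded minors are $K_3$ and $K_{1,3}$ with $k-1$ universal vertices added.

Although neither minor can be dropped, the criterion is not a characterization; for example, every minor of $K_{1,3}$ has a conflict-free $1$-coloring.
It would be interesting to determine exactly which minor-closed classes are conflict-free $k$-colorable.

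\end{document}
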